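\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\epsilon}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of uniform equicontinuity]{A short proof of uniform equicontinuity for zero order operators approaching the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Felmer and Topp proved that the solutions of the Dirichlet problem for the integrable kernels $(\e^{N+2\sigma}+|z|^{N+2\sigma})^{-1}$ in a bounded $C^2$ domain have a modulus of continuity independent of $\e$. We give a short, self-contained proof. We evaluate the equation where a regularized H\"older quotient is almost maximal, which treats the interior and the boundary together. The proof also gives a stronger result: the solution, minus an explicit multiple of the right-hand side, is H\"older continuous up to the boundary, uniformly in $\e$. For this, a bounded right-hand side and an exterior density condition on the domain suffice.
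\end{abstract}

\maketitle

\section{Introduction}

Fix $N\ge1$ and $\sigma\in(0,1)$. For $0<\e\le 1$ let
\[
K_\e(z)=\frac1{\e^{N+2\sigma}+|z|^{N+2\sigma}},\qquad
\lambda_\e=\int_{\R^N}K_\e=\lambda_1\e^{-2\sigma},
\]
and
\[
\I_\e[u](x)=\int_{\R^N}\bigl(u(x+z)-u(x)\bigr)K_\e(z)\,dz=(K_\e*u)(x)-\lambda_\e u(x).
\]
Let $\Omega\subset\R^N$ be a nonempty bounded open set. By a \emph{solution} of
\begin{equation}\label{eq}
-\I_\e[u]=f\quad\text{in }\Omega,\qquad u=0\quad\text{in }\R^N\setminus\Omega
\end{equation}
we mean a bounded Borel function $u:\R^N\to\R$ that satisfies \eqref{eq} at every point. Solutions may jump across $\partial\Omega$. The following is the main result of Felmer and Topp \cite[Theorem~1.1]{FT}.

\begin{theoremA}
Let $\Omega$ be a bounded domain with $C^2$ boundary and let $f\in C(\overline\Omega)$. There is a modulus of continuity $m$ such that, for every $\e\in(0,1)$, the solution $u_\e$ of \eqref{eq} satisfies
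\[
|u_\e(x)-u_\e(y)|\le m(|x-y|)\qquad\text{for all }x,y\in\Omega .
\]
With $N$, $\sigma$ and $\Omega$ fixed, $m$ depends only on $f$.
\end{theoremA}

\subsection*{Previous work}
The only proof of Theorem~A that I know of is the original one. It has four stages.
\begin{enumerate}
\item A comparison principle and a uniform $L^\infty$ bound are established \cite[\S2]{FT}.
\item A first barrier controls the jump at the boundary. It is verified by flattening the boundary and splitting the operator into four integrals \cite[\S3]{FT}.
\item A second barrier controls $u_\e(\cdot+h)-u_\e$ near the boundary. Its verification distinguishes four regimes of $\e$, $|h|$ and the distance to the boundary \cite[\S4]{FT}.
\item A third barrier carries this control to the interior \cite[\S5]{FT}.
\end{enumerate}

Later, Felmer, dos Prazeres and Topp \cite{FPT} obtained interior moduli of continuity that become H\"older moduli as $\e\to0$. Kim, Schleef and Schwab \cite{KSS} recently proved interior H\"older estimates at distances larger than $\e$ for a much wider class of fully nonlinear parabolic equations, by proving a weak Harnack inequality and iterating it. Interior estimates do not by themselves give Theorem~A, whose main difficulty is at the boundary.

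\subsection*{What is new}
The main contribution of this note is a proof of Theorem~A that replaces the four stages above by one two-point estimate, followed by the differentiation of a convolution. It uses one explicit radial function, which does not involve the shape of $\Omega$. It needs no comparison principle, preliminary $L^\infty$ estimate, boundary coordinates, Harnack inequality or iteration, and it invokes no result from the papers cited here.

The proof also gives a stronger statement. Put $R=1+\operatorname{diam}\Omega$. We assume only that, for some $\kappa\in(0,\frac12]$,
\begin{equation}\label{density}
|B_r(p)\setminus\Omega|\ge\kappa|B_r|\qquad\text{for all }p\in\partial\Omega,\ 0<r\le R .
\end{equation}

\begin{theorem}\label{main}
Let $\Omega$ satisfy \eqref{density}. There are $\beta=\beta(N,\sigma,\kappa)\in(0,\sigma]$ and $C=C(N,\sigma,\kappa,R)$ with the following property. If $\e\in(0,1)$, $f$ is bounded and $u$ solves \eqref{eq}, then
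\begin{equation}\label{split}
u=v+\lambda_1^{-1}\e^{2\sigma}f\quad\text{in }\Omega,
\end{equation}
where $v=\lambda_\e^{-1}K_\e*u$ satisfies
\[
|v(x)-v(y)|\le C\|f\|_\infty|x-y|^\beta\qquad\text{for all }x,y\in\R^N .
\]
\end{theorem}

To my knowledge, this estimate up to the boundary is new even for smooth domains.

\begin{proof}[Theorem \ref{main} implies Theorem A]
A bounded $C^2$ domain has an exterior tangent ball of a fixed radius $r_0$ at every $p\in\partial\Omega$. So $B_r(p)\setminus\Omega$ contains a ball of radius $\min\{r/2,r_0\}$, and \eqref{density} holds with $\kappa=\min\{1/2,r_0/R\}^N$. If $\omega_f$ is the modulus of continuity of $f$ on $\overline\Omega$, take
\[
m(t)=C\|f\|_\infty\,t^\beta+\lambda_1^{-1}\omega_f(t).\qedhere
\]
\end{proof}

\subsection*{Sources of the ideas}
Proving a H\"older bound by testing the equation at an extremal pair of points is the method of Ishii and Lions \cite{IL}, adapted to singular nonlocal kernels by Barles, Chasseigne and Imbert \cite{BCI}. Taking the exponent small, and exploiting the integral of the gap between a solution and a function that touches it, are ideas found in Silvestre \cite{S}. Using the overlap of the kernels centered at two points is the analytic counterpart of the basic coupling of jump processes; see Luo and Wang \cite{LW}. Separating off a convolution as in \eqref{split} is standard for integrable kernels; compare \cite{CCR}.

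\section{Proof of Theorem \ref{main}}

Fix $\e\in(0,1)$ and write $K$, $\lambda$, $\I$ for $K_\e$, $\lambda_\e$, $\I_\e$. For $0<\beta\le\sigma$ set
\[
\phi(h)=(\e^2+|h|^2)^{\beta/2},\qquad
L=\sup_{x,y\in\R^N}\frac{|u(x)-u(y)|}{\phi(x-y)} .
\]
We have $L<\infty$, because $u$ is bounded and $\phi\ge\e^\beta$. The integral defining $\I[\phi]$ converges because $\beta<2\sigma$. In Step~1 we choose $\beta$, in Step~2 we bound $L$ independently of $\e$, and in Step~3 we deduce the estimate for $v$.

\subsection*{Step 1. Choice of the exponent}
Let $h\in\R^N$ and $\rho=(\e^2+|h|^2)^{1/2}$. By the concavity of $t\mapsto t^{\beta/2}$ and the parallelogram law,
\[
\tfrac12\bigl(\phi(h+z)+\phi(h-z)\bigr)\le(\rho^2+|z|^2)^{\beta/2}.
\]
Since $K$ is even and $0<K(z)\le|z|^{-N-2\sigma}$, it follows that
\begin{equation}\label{Iphi}
\I[\phi](h)\le\int_{\R^N}\frac{(\rho^2+|z|^2)^{\beta/2}-\rho^\beta}{|z|^{N+2\sigma}}\,dz
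=A_\beta\,\rho^{\beta-2\sigma},
\end{equation}
where
\[
A_\beta=\int_{\R^N}\frac{(1+|z|^2)^{\beta/2}-1}{|z|^{N+2\sigma}}\,dz .
\]
The last numerator lies between $0$ and $\min\{|z|^2,|z|^\sigma\}$, so $A_\beta\to0$ as $\beta\to0$ by dominated convergence. We fix $\beta=\beta(N,\sigma,\kappa)\in(0,\sigma]$ such that
\begin{equation}\label{beta}
A_\beta\le c:=\frac{\kappa^2|B_1|}{16\cdot3^{N+2\sigma}} .
\end{equation}

\subsection*{Step 2. The two-point estimate}
We prove that
\begin{equation}\label{L}
L\le c^{-1}R^{2\sigma}\|f\|_\infty .
\end{equation}

The supremum defining $L$ may be restricted to $x\in\Omega$ and $y\in\overline\Omega$. Indeed, the quotient is symmetric and vanishes if both points lie outside $\Omega$. If $x\in\Omega$ and $y\notin\Omega$, it does not decrease when $y$ is replaced by a point of $\partial\Omega$ on the segment $[x,y]$.

On such pairs $\phi(x-y)\le R^\beta$. So, given $\delta>0$, we can choose $x\in\Omega$ and $y\in\overline\Omega$ with
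\[
u(x)-u(y)\ge L\phi(x-y)-\delta,
\]
after replacing $(u,f)$ by $(-u,-f)$ if necessary. Put $\rho=(\e^2+|x-y|^2)^{1/2}\le R$, and define
\[
a(\xi)=L\phi(\xi-y)-\bigl(u(\xi)-u(y)\bigr),\qquad
b(\xi)=L\phi(\xi-x)-\bigl(u(x)-u(\xi)\bigr).
\]
By the definition of $L$, both functions are nonnegative on $\R^N$. Moreover $a(x)=b(y)\le\delta$. We estimate their integrals over the ball $B=B_\rho(y)$ from above and from below.

\medskip\noindent\emph{Upper bound.}
The equation at $x$ and \eqref{Iphi} give
\[
(K*a)(x)=\lambda a(x)+L\,\I[\phi](x-y)+f(x)\le Q,\qquad
Q:=\lambda\delta+cL\rho^{\beta-2\sigma}+\|f\|_\infty .
\]
If $y\in\Omega$, the equation at $y$ likewise gives
\[
(K*b)(y)=\lambda b(y)+L\,\I[\phi](y-x)-f(y)\le Q .
\]
Every $\xi\in B$ is within $2\rho$ of both $x$ and $y$, and $\e\le\rho$. Thus $K(x-\xi)$ and $K(y-\xi)$ are at least $(3\rho)^{-N-2\sigma}$ on $B$. As $a,b\ge0$, we obtain
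\begin{equation}\label{upper}
\int_B a\le(3\rho)^{N+2\sigma}Q,\qquad\text{and}\qquad
\int_B b\le(3\rho)^{N+2\sigma}Q\quad\text{if }y\in\Omega .
\end{equation}

\medskip\noindent\emph{Lower bound.}
We choose a set $E\subset B$ with $|E|\ge\kappa|B|$ as follows.
\begin{itemize}
\item If $y\in\partial\Omega$, let $E=B\setminus\Omega$ and use \eqref{density}. For $\xi\in E$ we have $u(\xi)=u(y)=0$, so
\[
a(\xi)=L\phi(\xi-y).
\]
\item If $y\in\Omega$, let $E=\{\xi\in B:(\xi-y)\cdot(y-x)\ge0\}$, which is at least half of $B$. For $\xi\in E$ we have $|\xi-x|\ge|y-x|$, hence $L\phi(\xi-x)\ge u(x)-u(y)$, and so
\[
a(\xi)+b(\xi)=L\phi(\xi-y)+L\phi(\xi-x)-\bigl(u(x)-u(y)\bigr)\ge L\phi(\xi-y).
\]
\end{itemize}
The part of $E$ outside $B_{\kappa\rho/2}(y)$ has measure at least $\frac\kappa2|B|$, and on it $\phi(\xi-y)\ge(\kappa\rho/2)^\beta\ge\frac\kappa2\rho^\beta$. In both cases, therefore, \eqref{upper} yields
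\[
\frac{\kappa^2}4|B_1|\,L\rho^{N+\beta}\le\int_EL\phi(\xi-y)\,d\xi\le2(3\rho)^{N+2\sigma}Q .
\]
By the definition of $c$ in \eqref{beta}, this says that $2cL\rho^{\beta-2\sigma}\le Q$. Subtracting $cL\rho^{\beta-2\sigma}$ from both sides, we find
\[
cL\le\rho^{2\sigma-\beta}\bigl(\lambda\delta+\|f\|_\infty\bigr)\le R^{2\sigma}\bigl(\lambda\delta+\|f\|_\infty\bigr).
\]
Letting $\delta\to0$, with $\e$ fixed, proves \eqref{L}.

\subsection*{Step 3. The convolution}
The equation reads $\lambda u=K*u+f$ in $\Omega$, which is \eqref{split}. In terms of the probability density $k=K_1/\lambda_1$,
\[
v(x)=\int_{\R^N}u(x-\e z)\,k(z)\,dz=\e^{-N}\int_\Omega u(\xi)\,k\Bigl(\frac{x-\xi}\e\Bigr)\,d\xi .
\]
If $|x-y|\ge\e$, the first formula gives
\[
|v(x)-v(y)|\le L\phi(x-y)\le2L|x-y|^\beta .
\]

For smaller distances we differentiate the second formula. Since $N+2\sigma>1$, the function $k$ is $C^1$, and $|\nabla k(z)|=O(|z|^{-N-2\sigma-1})$ at infinity. Hence $M=\int(1+|z|)|\nabla k(z)|\,dz$ is finite and depends only on $N$ and $\sigma$. Also $\int\nabla k=0$, because $\nabla k$ is odd. Using $\phi(\e z)\le\e^\beta(1+|z|)$, we get for every $x\in\R^N$
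\[
|\nabla v(x)|=\frac1\e\left|\int_{\R^N}\bigl(u(x-\e z)-u(x)\bigr)\nabla k(z)\,dz\right|\le ML\,\e^{\beta-1}.
\]
So if $|x-y|\le\e$, then
\[
|v(x)-v(y)|\le ML\,\e^{\beta-1}|x-y|\le ML|x-y|^\beta .
\]
Together with \eqref{L}, this proves Theorem~\ref{main} with $C=\max\{2,M\}\,c^{-1}R^{2\sigma}$. \qed

\section{Remarks}

None of these remarks is used above.

\begin{remark}[Solutions]
For every bounded Borel $f$, problem \eqref{eq} has exactly one solution. Indeed, the map $u\mapsto\lambda^{-1}\mathbf 1_\Omega(K*u+f)$ is a contraction in the supremum norm on bounded Borel functions that vanish outside $\Omega$, with constant at most $\lambda^{-1}\int_{B_R}K<1$. The solutions in \cite[Theorem~1.1]{FT} are bounded, continuous in $\Omega$ and zero outside it, so they are solutions in our sense. That paper also works with their continuous extensions from $\Omega$ to $\overline\Omega$. The modulus $m$ passes to these extensions by continuity.
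\end{remark}

\begin{remark}[The boundary jump]
Taking $y\in\partial\Omega$ nearest to $x\in\Omega$ in the definition of $L$, we get from \eqref{L}
\[
|u(x)|\le C\|f\|_\infty\bigl(\e+\operatorname{dist}(x,\partial\Omega)\bigr)^\beta .
\]
Thus a uniform $L^\infty$ bound and a power bound on the boundary jump, which are the starting points of the original proof \cite[Propositions 2.8 and 3.2]{FT}, are by-products here.
\end{remark}

\begin{remark}[The exact role of $f$]
Let $(f_\e)_{0<\e<1}$ be uniformly bounded Borel functions, with corresponding solutions $u_\e$. By Theorem~\ref{main}, the family $(u_\e)$ has a common modulus of continuity in $\Omega$ \emph{if and only if} the family $(\e^{2\sigma}f_\e)$ has one. Likewise, for fixed $\e$ and $0<\gamma\le\beta$, the solution is $\gamma$-H\"older continuous in $\Omega$ if and only if the right-hand side is. In particular, the term $\omega_f$ in $m$ cannot be dropped.
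\end{remark}

\end{document}
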